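\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{sst}{Spectral Separation Theorem}
\newtheorem*{ilt}{Index Localization Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\spn}{\operatorname{span}}

\title[A short proof of the localization theorem]{A short proof of the Localization Theorem for Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D_s=D+s\cA$ be a Dirac operator on a closed Riemannian manifold, perturbed by a bundle map that satisfies the concentration condition and is singular along submanifolds. We give a short proof of Maridakis's Spectral Separation Theorem, which identifies the low eigenspaces of $D_s^*D_s$ and $D_sD_s^*$, for large $|s|$, with kernels of Dirac type operators on these submanifolds. His index formula follows. The proof combines the Leibniz rule with a rough harmonic oscillator bound, whose error is absorbed by a resolvent identity. We also correct a normalizing constant and a sign in the zeroth order term of the limiting operator.
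\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a Dirac operator on a closed Riemannian manifold $X$. If a bundle map $\cA$ satisfies the algebraic condition \eqref{eq:cond} below, then the solutions of
\[
D_su:=(D+s\cA)u=0
\]
gather, as $|s|\to\infty$, near the set $Z_\cA$ where $\cA$ is not invertible \cite{M1}. Maridakis \cite{M2} proved a converse when $Z_\cA$ is a union of submanifolds $Z$ along which $\cA$ is non-degenerate. His Spectral Separation Theorem says that, for large $|s|$:
\begin{itemize}
\item A fixed number of eigenvalues of $D_s^*D_s$ tend to zero, and the others stay above a positive constant.
\item The eigensections of the first kind span a space isomorphic to the sum of the kernels of explicit Dirac type operators on the submanifolds $Z$.
\end{itemize}
It implies an Index Localization Theorem, which has recently been applied by J.~Lee \cite{Lee}.

We reprove both theorems under the same hypotheses, with the bound $O(|s|^{-1})$ on the low eigenvalues. The operators on $Z$ are those of \cite{M2}, except that we correct one constant and one sign in their zeroth order term (Remark~\ref{rem:corr}). With the printed constant the first theorem is false.

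Write $T_s$ for the self-adjoint operator formed by $D_s$ and $D_s^*$, write $L$ for its counterpart on $Z_\cA$, and let $J$ be the isometry that multiplies a section over $Z_\cA$ by a Gaussian in the normal directions. For $s\to+\infty$ the proof has three steps.
\begin{enumerate}
\item[(i)] The Leibniz rule gives $T_sJ=O(1)$ and $J^*T_sJ=L+O(s^{-1/2})$, as maps from $W^{1,2}$ to $L^2$.
\item[(ii)] Discarding the tangential derivatives in the Bochner formula gives
\[
\|(1-JJ^*)u\|\le Cs^{-1/2}\|T_su\|+o(1)\|u\|.
\]
\item[(iii)] A Hilbert space lemma turns (i) and (ii) into norm resolvent convergence at the rate $s^{-1/2}$, however slowly the term $o(1)$ decays.
\end{enumerate}

The deformation goes back to Witten \cite{W}. Prokhorenkov and Richardson \cite{PR} found condition \eqref{eq:cond} and treated finite singular sets. The linear algebra of Section~\ref{sec:algebra} comes from \cite{PR,M2}; we prove the part that we need. The closest method is the analytic localization of Bismut and Lebeau \cite[\S\S8--9]{BL}, used in the Morse--Bott setting in \cite{Lu}. The isometry $J$, the form of statement (i) and the idea of comparing resolvents are theirs. The cutoff radius $s^{-2/5}$ used for (ii) is Simon's \cite{Si}. For related abstract results on resolvent convergence, see Krej\v{c}i\v{r}\'{\i}k, Raymond, Royer and Siegl \cite{KRRS}, who also exploit a transverse spectral gap, and Post and Zimmer \cite{PZ}.

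The simplification comes from how little step (iii) requires. Both \cite{BL} and \cite{M2} split $D$ into horizontal and vertical operators on the normal bundle, study how these interact, and prove a coercive estimate that controls first derivatives. In addition, \cite{M2} corrects the Gaussian sections by inverting the vertical operator on weighted Sobolev spaces, and obtains the spectral gap by a rescaling and compactness argument. None of this is needed here. We expand $T_s$ only on Gaussian sections, and for a general section we bound only its $L^2$ distance from them, to leading order.

Section~\ref{sec:main} states the assumptions and the theorems. Section~\ref{sec:algebra} describes $\cA$ near $Z_\cA$, and Section~\ref{sec:gauss} proves (i). Section~\ref{sec:sep} contains (iii) and the proof of the main theorem, while (ii) is proved in Section~\ref{sec:poincare}. The example in Section~\ref{sec:example} shows that the constant has to be corrected; it is not used in the proof.

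\section{Concentrating Dirac operators}\label{sec:main}

Let $X$ be a closed Riemannian manifold, on which we identify vectors with covectors. Let $E=E^0\oplus E^1$ be an orthogonal sum of real Euclidean bundles, and put $\gamma=(-1)^i$ on $E^i$. We are given an odd, skew-symmetric Clifford multiplication $c$, with $c(w)^2=-|w|^2$, and a metric connection $\nabla$ for which $\gamma$ and $c$ are parallel. The operator $T_0=c\circ\nabla$ restricts to the Dirac operator $D$ on $E^0$ and to $D^*$ on $E^1$.

\begin{defn}
A bundle map $\cA:E^0\to E^1$ forms a \emph{concentrating pair} with $c$ if
\begin{equation}\label{eq:cond}
\cA^*c(w)=c(w)^*\cA\quad\text{on $E^0$, for all $w\in TX$.}
\end{equation}
\end{defn}

Fix such a map, and put
\[
A=\begin{pmatrix}0&\cA^*\\ \cA&0\end{pmatrix},\qquad
T_s=T_0+sA=\begin{pmatrix}0&D_s^*\\ D_s&0\end{pmatrix}.
\]
The \emph{singular set} $Z_\cA$ is the compact set where $\cA$ is not invertible. As in \cite{M2}, we take $\cA$ to be generically invertible, and we make four assumptions.

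\medskip
\noindent\textbf{Transversality.} Let $\cA$ be a section of a subbundle $\mathcal L\subset\operatorname{Hom}(E^0,E^1)$ of maps satisfying \eqref{eq:cond}. For $l\ge1$, let $\mathcal L^l\subset\mathcal L$ consist of the maps with $l$-dimensional kernel.
\begin{enumerate}
\item[(1)] $\cA$ meets each $\mathcal L^l$ transversally, at points where $\mathcal L^l$ is a manifold.
\item[(2)] Each connected component $Z$ of each $\cA^{-1}(\mathcal L^l)$ is closed.
\end{enumerate}
We use only the following consequence: $Z_\cA$ is a disjoint union of compact connected submanifolds $Z$, on each of which $\cA$ has constant rank.

Let $N$ be the normal bundle of such a $Z$, and let $k\ge1$ be its rank. We denote orthonormal bases of $T_zZ$ and $N_z$ by $\{e_j\}$ and $\{e_\alpha\}$. The exponential map lets us regard a short vector $v=\sum x_\alpha e_\alpha\in N_z$ as a point of $X$. We put $r=|v|$ and identify $E_v$ with $E_z$ by parallel transport along the ray. Functions and sections on $Z$ thereby extend to a tube around $Z$, as constants on each normal fiber. Taylor's formula at $v$ reads
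\begin{equation}\label{eq:taylor}
A=\bar A+A_v+\tfrac12A_{vv}+O(r^3),\qquad \bar A=A|_Z,\quad A_v=\nabla_vA,\quad A_{vv}=\nabla^2_{v,v}A.
\end{equation}
Let $S=S^0\oplus S^1$ be the bundle $\ker\bar A$ over $Z$.

\medskip
\noindent\textbf{Non-degeneracy.}
\begin{enumerate}
\item[(3)] There is a positive definite symmetric endomorphism $Q^0$ of $S^0$ such that
\[
\cA^*\cA|_{S^0}=r^2Q^0+\tfrac12\bar AA_{vv}|_{S^0}+O(r^3).
\]
\end{enumerate}
\noindent\textbf{Stable degenerations.}
\begin{enumerate}
\item[(4)] The distinct eigenvalues of $Q^0$ are $\lambda_1^2,\lambda_2^2,\dots$, for smooth functions $\lambda_\ell:Z\to(0,\infty)$ with disjoint graphs.
\end{enumerate}
\medskip

Lemma~\ref{lem:algebra} justifies the next two definitions.

\begin{defn}
Define endomorphisms of $S$ by
\[
Q=A_v^2\quad(v\in N,\ |v|=1),\qquad M=-\sum_\alpha c(e_\alpha)A_{e_\alpha}.
\]
Let $S_\ell$ be the $\lambda_\ell^2$-eigenbundle of $Q$, and let $S_\ell^\pm\subset S_\ell$ be the subbundle on which $M=\pm k\lambda_\ell$. Write $P_\ell^\pm$ for the orthogonal projection of $E|_Z$ onto $S_\ell^\pm$, and put $S^\pm=\bigoplus_\ell S_\ell^\pm=S^{0\pm}\oplus S^{1\pm}$.
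\end{defn}

\begin{defn}\label{def:L}
Give $S^\pm$ the connection $\nabla^\pm=\sum_\ell P_\ell^\pm\nabla P_\ell^\pm$. Its Dirac operator $T^Z_\pm=\sum_jc(e_j)\nabla^\pm_{e_j}$ restricts to an operator $D^Z_\pm$ on $S^{0\pm}$ and to the adjoint $D^{Z*}_\pm$ on $S^{1\pm}$. Let $\cB=\sum_jc(e_j)(\nabla_{e_j}-\nabla^\pm_{e_j})$, a bundle map $S^\pm\to E|_Z$, and set
\begin{equation}\label{eq:B}
\begin{gathered}
\cB^Z_\pm=\sum_{\ell,\ell'}C_{\ell\ell'}\,P^\pm_{\ell'}\Big(\cB\pm\frac{1}{2(\lambda_\ell+\lambda_{\ell'})}\sum_\alpha A_{e_\alpha e_\alpha}\Big)P^\pm_{\ell},\\
C_{\ell\ell'}=\Big(\frac{2\sqrt{\lambda_\ell\lambda_{\ell'}}}{\lambda_\ell+\lambda_{\ell'}}\Big)^{k/2}.
\end{gathered}
\end{equation}
Denote by $\cB^Z_{i\pm}$ the restriction of $\cB^Z_\pm$ to $S^{i\pm}$, and put $L_\pm=\bigoplus_Z(T^Z_\pm+\cB^Z_\pm)$.
\end{defn}

Points are allowed among the $Z$, and for them $T^Z_\pm=0$. We shall see that $L_\pm$ is self-adjoint with discrete spectrum. Let $\spn^0(s,\Lambda)$ and $\spn^1(s,\Lambda)$ be the spectral subspaces of $D_s^*D_s$ and $D_sD_s^*$ for the interval $[0,\Lambda]$, and let $N^i(s,\Lambda)$ be their dimensions.

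\begin{sst}
Assume \textup{(1)--(4)}, and let $\lambda_0>0$ be smaller than every nonzero eigenvalue of $L_+^2$ and $L_-^2$. There are $s_0,C_0>0$ such that, whenever $\pm s>s_0$,
\[
\spn^0(s,\lambda_0)\cong\bigoplus_Z\ker(D^Z_\pm+\cB^Z_{0\pm}),\qquad
\spn^1(s,\lambda_0)\cong\bigoplus_Z\ker(D^{Z*}_\pm+\cB^Z_{1\pm}),
\]
and $N^i(s,\lambda_0)=N^i(s,C_0|s|^{-1})$ for $i=0,1$. In particular, for any given $C_1>0$, we have $N^i(s,\lambda_0)=N^i(s,C_1|s|^{-1/2})$ once $|s|$ is large.
\end{sst}

\begin{ilt}
Assume \textup{(1)--(4)}. Then, for either sign,
\[
\ind D=\sum_Z\ind D^Z_\pm .
\]
\end{ilt}

\begin{proof}
The nonzero eigenvalues of $D_s^*D_s$ and $D_sD_s^*$ agree, with multiplicities, so $\ind D_s=N^0(s,\lambda_0)-N^1(s,\lambda_0)$. Since $L_\pm$ is self-adjoint, for $\pm s>s_0$ this equals $\sum_Z\ind(D^Z_\pm+\cB^Z_{0\pm})$. Zeroth order terms do not change these indices.
\end{proof}

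\begin{rem}\label{rem:corr}
Formula \eqref{eq:B} differs in two places from the one printed in \cite[\S2]{M2}. First, the constant there is $\pi^{k/2}C_{\ell\ell'}$. In \cite[\S8]{M2} the term $\cB^Z_{0+}$ arises from an orthogonal projection onto Gaussians of squared norm $\pi^{k/2}$, and the division by this number is omitted. Second, the sign in front of $A_{e_\alpha e_\alpha}$ is printed as $+$ in both cases. The case $s<0$ is obtained, there and here, by replacing $\cA$ with $-\cA$, and this produces the sign in \eqref{eq:B}. Neither change affects the index formula.
\end{rem}

The replacement just mentioned preserves (1)--(4) and exchanges $L_+$ with $L_-$. So from now on $s$ is large and positive, and we write $L$, $T^Z$, $P_\ell$ for $L_+$, $T^Z_+$, $P_\ell^+$. Constants $C$, and those implied by $O(\cdot)$, do not depend on $s$, on the point or on the section. The $L^2$ and $W^{1,2}$ norms are $\|\cdot\|$ and $\|\cdot\|_{1,2}$.

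Besides the min-max principle, we use four textbook facts; for the first three see \cite{G,LM}.
\begin{itemize}
\item \emph{The Gauss lemma.} The gradient of $r^2/2$ at the point $v$ is the parallel transport of $v$ along its ray.
\item \emph{The Bochner formula.} $T_0^2=\nabla^*\nabla+\mathcal R$ for a bundle map $\mathcal R$.
\item \emph{Ellipticity.} A symmetric first order elliptic operator on a closed manifold is self-adjoint on $W^{1,2}$ and has discrete spectrum. Its graph norm is equivalent to $\|\cdot\|_{1,2}$.
\item \emph{The oscillator.} For $\omega>0$, the spectrum of $-\sum\partial_\alpha^2+\omega^2r^2$ on $L^2(\R^k)$ is $\{(k+2n)\omega:n=0,1,\dots\}$. The lowest eigenspace is spanned by $e^{-\omega r^2/2}$.
\end{itemize}

\section{Structure of $\cA$ along the singular set}\label{sec:algebra}

Condition \eqref{eq:cond} says that $Ac(w)+c(w)A$ vanishes on $E^0$. This endomorphism commutes with $c(w)$, which maps $E^0$ onto $E^1$ if $w\neq0$. Hence $A$ anticommutes with every $c(w)$. So do its covariant derivatives, because $c$ is parallel. In particular $c(w)$ preserves $S$ and $S^\perp$.

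\begin{lemma}\label{lem:algebra}
\begin{enumerate}
\item[(a)] Each $A_v$, $v\in N$, preserves $S$. On $S$ we have $A_v^2=|v|^2Q$, where $Q$ is independent of $v$, extends $Q^0$, has the same eigenvalues and commutes with $c$.
\item[(b)] $M$ is even and symmetric and preserves $S_\ell$. Its eigenvalues there are among $(k-2q)\lambda_\ell$, $q=0,\dots,k$. The $S_\ell^\pm$ are smooth graded bundles, and
\begin{equation}\label{eq:key}
A_v\xi=\pm\lambda_\ell\,c(v)\xi\qquad(v\in N,\ \xi\in S_\ell^\pm).
\end{equation}
\item[(c)] Clifford multiplication by $TZ$ preserves $S_\ell^\pm$ and is parallel for $\nabla^\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Squaring \eqref{eq:taylor} gives $A^2=\bar AA_v+A_v^2+\frac12\bar AA_{vv}+O(r^3)$ on $S$. By Assumption (3), $\bar AA_v=0$ and $A_v^2=|v|^2Q^0$ on $S^0$. For any unit vector $w$, the map $c(w)$ is an isometry of $S^0$ onto $S^1$ and commutes with $\bar AA_v$ and $A_v^2$. This proves (a).

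(b) For a unit normal vector $v$, the endomorphism $M_v=-c(v)A_v$ of $S$ is even and symmetric, and $M_v^2=Q$. Polarizing (a) shows that the $A_{e_\alpha}$ anticommute with each other on $S$. So the $M_{e_\alpha}$ commute, and on a joint eigenvector in $S_\ell$ each of them acts by $\lambda_\ell$ or $-\lambda_\ell$. This gives the eigenvalues of $M=\sum M_{e_\alpha}$. Those of $M/\lambda_\ell$ on $S_\ell$ are integers, so the eigenspaces form smooth bundles. On $S_\ell^\pm$ every $M_{e_\alpha}$ equals $\pm\lambda_\ell$. Since $M$ does not depend on the orthonormal basis, $e_\alpha$ can be any unit normal vector, and \eqref{eq:key} follows.

(c) If $w$ is tangent to $Z$, then $c(w)$ commutes with $Q$ and $M$, and hence with $P_\ell^\pm$. If $v$ is a unit normal vector, then $c(v)$ anticommutes with $M_v$, so $P_\ell^\pm c(v)P_\ell^\pm=0$. For sections $w$ of $TZ$ and $\xi$ of $S^\pm_\ell$, apply $P_\ell^\pm$ to $\nabla(c(w)\xi)=c(\nabla w)\xi+c(w)\nabla\xi$. The normal part of $\nabla w$ drops out, which proves (c).
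\end{proof}

Near $Z$ we decompose $u\in E$ as $u'+u''$, with $u'\in S$ and $u''\in S^\perp$.

\begin{lemma}\label{lem:lower}
For small $r$ we have $|Au|^2\ge(1-Cr)\big(r^2\langle Qu',u'\rangle+|\bar Au''|^2\big)$.
\end{lemma}

\begin{proof}
The two terms of $y=A_vu'+\bar Au''$ lie in $S$ and $S^\perp$, so $|y|^2=r^2\langle Qu',u'\rangle+|\bar Au''|^2$. As $Q$ is positive and $\bar A$ is invertible on $S^\perp$, we have $r|u|+|u''|\le C|y|$. Thus $|Au-y|\le C(r^2|u|+r|u''|)\le Cr|y|$.
\end{proof}

It follows that each $Z$ is open in $Z_\cA$, so there are finitely many of them. Extend $r$ to $X$ as the distance from $Z_\cA$, with $r=1$ if $Z_\cA$ is empty. By the lemma and compactness,
\begin{equation}\label{eq:lower}
|Au|\ge C^{-1}r|u|\quad\text{on $X$.}
\end{equation}

\section{Structure of $D+s\cA$ on Gaussian sections}\label{sec:gauss}

Fix $\varepsilon>0$ so that the tubes $r\le\varepsilon$ around the various $Z$ are embedded and disjoint. On them the Riemannian measure is $\theta\,dv\,dz$, where $dv$ is Lebesgue measure on $N_z$, $dz$ is the measure of $Z$, and $\theta$ is smooth, positive and equal to $1$ on $Z$. Fix a smooth cutoff $\chi(r)\in[0,1]$, supported in $r<\varepsilon$ and equal to $1$ for $r\le\varepsilon/2$. Products with $\chi$ are extended by zero, either to $X$ or to $N$.

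The Gaussians $g_\ell=(s\lambda_\ell/\pi)^{k/4}e^{-s\lambda_\ell r^2/2}$ satisfy
\begin{equation}\label{eq:moments}
\begin{gathered}
\int_{N_z}g_\ell g_{\ell'}\,dv=C_{\ell\ell'},\qquad
\int_{N_z}x_\alpha x_\beta\,g_\ell g_{\ell'}\,dv=\frac{C_{\ell\ell'}\,\delta_{\alpha\beta}}{s(\lambda_\ell+\lambda_{\ell'})},\\
\int_{N_z}(\sqrt s\,r)^p\,g_\ell g_{\ell'}\,dv=O(1)\quad\text{for each $p\ge0$.}
\end{gathered}
\end{equation}
Note that $C_{\ell\ell}=1$.

\begin{defn}
Put $b_\ell(z)=\int_{N_z}\chi^2g_\ell^2\,\theta\,dv$ and $f_\ell=b_\ell^{-1/2}\chi$. Define
\[
J:\bigoplus_ZL^2(Z;S^+)\to L^2(X;E),\qquad J\xi=\sum_\ell f_\ell\,g_\ell\,P_\ell\xi .
\]
\end{defn}

The map $J$ depends on $s$. It is an even isometry, it preserves $W^{1,2}$, and
\begin{equation}\label{eq:adjoint}
(J^*u)(z)=\sum_\ell P_\ell\int_{N_z}f_\ell\,g_\ell\,u\,\theta\,dv .
\end{equation}
We have $b_\ell-1=\int(\chi^2\theta-1)g_\ell^2\,dv$. In a local orthonormal trivialization of $N$, the function $\chi^2\theta-1$ and its $z$-derivatives are $O(r)$, while $|\partial_zg_\ell|\le C(1+sr^2)g_\ell$. So $b_\ell=1+O(s^{-1/2})$ in $C^1(Z)$. Since $|\chi-1|+|d\chi|\le Cr$, we get, on all of $N$,
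\begin{equation}\label{eq:f}
|f_\ell-1|+|df_\ell|+|f_\ell\theta-1|\le C(s^{-1/2}+r).
\end{equation}

\begin{prop}\label{prop:gauss}
For every section $\xi$ of $S^+$ of class $W^{1,2}$,
\[
\|T_sJ\xi\|\le C\|\xi\|_{1,2},\qquad \|J^*T_sJ\xi-L\xi\|\le Cs^{-1/2}\|\xi\|_{1,2}.
\]
\end{prop}

\begin{proof}
We may assume that $\xi$ is a smooth section of a single $S_\ell^+$. Drop the index from $f_\ell,g_\ell,\lambda_\ell$, and let $|\xi|_1=|\xi|+|\nabla\xi|$, a function on $Z$. By the Leibniz rule,
\[
T_sJ\xi=fg\,\big[T_0\xi+c(d\log g)\xi+sA\xi\big]+g\,c(df)\xi .
\]
At a point $v\in N_z$ of the tube, the three terms in the bracket are
\begin{align*}
T_0\xi&=(T^Z+\cB)\xi+O(r)|\xi|_1,\\
c(d\log g)\xi&=-s\lambda\,c(v)\xi+\Big(\frac k4-\frac{s\lambda r^2}2\Big)c(d_Z\log\lambda)\xi+O(r+sr^3)|\xi|,\\
sA\xi&=s\lambda\,c(v)\xi+\frac s2A_{vv}\xi+O(sr^3)|\xi|,
\end{align*}
where the right sides are computed in $E_z$. For the first line, $(T_0\xi)(v)$ is linear in the $1$-jet of $\xi$ at $z$, with coefficients that are smooth in $v$. At $v=0$ it equals $\sum_jc(e_j)\nabla_{e_j}\xi$, because $\xi$ is parallel along the rays. The second line follows from the Gauss lemma and $\nabla c=0$, and the third from \eqref{eq:taylor} and \eqref{eq:key}.

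The terms $s\lambda\,c(v)\xi$ cancel. By \eqref{eq:f} we therefore have $T_sJ\xi=g\,(Y+\mathcal E)$ on $N$, where
\begin{gather*}
Y=(T^Z+\cB)\xi+\frac s2A_{vv}\xi+\Big(\frac k4-\frac{s\lambda r^2}2\Big)c(d_Z\log\lambda)\xi,\\
|Y|\le C(1+sr^2)|\xi|_1,\qquad|\mathcal E|\le Cs^{-1/2}(1+\sqrt s\,r)^3|\xi|_1 .
\end{gather*}
The first estimate now follows from \eqref{eq:moments}. Using also \eqref{eq:adjoint} and \eqref{eq:f}, we find
\[
J^*T_sJ\xi=\sum_{\ell'}P_{\ell'}\int_{N_z}g_{\ell'}g_\ell\,Y\,dv+O(s^{-1/2})|\xi|_1 .
\]
The last term of $Y$ lies in $S_\ell^+$, so it can contribute only for $\ell'=\ell$. Its integral is then zero, since $\int r^2g^2\,dv=k/(2s\lambda)$. By \eqref{eq:moments}, the other terms give
\[
\sum_{\ell'}C_{\ell\ell'}P_{\ell'}\Big(T^Z+\cB+\frac1{2(\lambda_\ell+\lambda_{\ell'})}\sum_\alpha A_{e_\alpha e_\alpha}\Big)\xi .
\]
This is $L\xi$, because $T^Z\xi$ lies in $S_\ell^+$ and $C_{\ell\ell}=1$.
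\end{proof}

As a limit of the symmetric operators $J^*T_sJ$, the operator $L$ is symmetric. It is odd, and it is elliptic because its symbol is Clifford multiplication by $TZ$. Hence it is self-adjoint on $W^{1,2}$, with discrete spectrum.

\section{Separating the spectrum}\label{sec:sep}

Let $T$ be an odd self-adjoint operator on a Hilbert space with grading operator $\gamma$. Then $(T+\gamma)^2=T^2+1$. So $R_T=(T+\gamma)^{-1}$ exists and is self-adjoint, and
\[
R_T^2=(1+T^2)^{-1},\qquad\|R_T\|\le1,\qquad\|TR_T\|\le1 .
\]
The point of the next lemma is that $\eta$ does not appear in its conclusion.

\begin{lemma}\label{lem:abstract}
Let $T$ and $L$ be odd self-adjoint operators on graded Hilbert spaces $H$ and $H'$. Let $J:H'\to H$ be an even isometry that maps the domain of $L$ into that of $T$. Put $\Pi=JJ^*$ and $K=(TJ-JL)R_L$. Suppose that
\[
\|K\|\le a,\qquad\|J^*K\|\le\delta,\qquad\|(1-\Pi)u\|\le\delta\|Tu\|+\eta\|u\|
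\]
for all $u$ in the domain of $T$, where $0\le(1+a)\eta\le\frac12$. Then
\[
\|R_T-JR_LJ^*\|\le2(2+a)^2\delta .
\]
\end{lemma}

\begin{proof}
Put $\Delta=R_T-JR_LJ^*$. Since $J$ commutes with $\gamma$, we have $R_TK=JR_L-R_TJ$. Hence
\[
\Delta=R_T(1-\Pi)-R_TKJ^*=R_T(1-\Pi)(1-KJ^*)-R_TJ(J^*K)J^*,
\]
and so
\begin{equation}\label{eq:abs1}
\|\Delta\|\le(1+a)\|R_T(1-\Pi)\|+\delta .
\end{equation}
The adjoint of $R_T(1-\Pi)$ is $(1-\Pi)R_T$, which equals $(1-\Pi)\Delta$. Also $T\Delta=TR_T-(K+JLR_L)J^*$ has norm at most $2+a$. Applying the third hypothesis to vectors in the range of $\Delta$, we obtain
\[
\|R_T(1-\Pi)\|=\|(1-\Pi)\Delta\|\le(2+a)\delta+\eta\|\Delta\| .
\]
Substitution in \eqref{eq:abs1} gives $\|\Delta\|\le(2+a)^2\delta+\frac12\|\Delta\|$.
\end{proof}

We return to $T_s$, $L$ and the Gaussian isometry $J$, with $\Pi=JJ^*$. The third hypothesis is supplied by the following inequality, which is proved in Section~\ref{sec:poincare}.

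\begin{prop}\label{prop:poincare}
For all large $s$ and all $u\in W^{1,2}(X;E)$,
\begin{equation}\label{eq:poincare}
s^{1/2}\|(1-\Pi)u\|\le C\big(\|T_su\|+s^{2/5}\|u\|\big).
\end{equation}
\end{prop}

\begin{proof}[Proof of the Spectral Separation Theorem]
The operator $R_L$ is bounded from $L^2$ to $W^{1,2}$. By Propositions~\ref{prop:gauss} and~\ref{prop:poincare}, Lemma~\ref{lem:abstract} applies for large $s$ with $a=C$, $\delta=Cs^{-1/2}$ and $\eta=Cs^{-1/10}$. Thus
\begin{equation}\label{eq:resolvent}
\Delta=R_{T_s}-JR_LJ^*\quad\text{satisfies}\quad\|\Delta\|\le Cs^{-1/2}.
\end{equation}
Let $F(\Lambda)=\spn^0(s,\Lambda)\oplus\spn^1(s,\Lambda)$, the spectral subspace of $T_s^2$ for $[0,\Lambda]$. Let $\Phi:F(\lambda_0)\to\ker L$ be $J^*$ followed by the orthogonal projection onto $\ker L$.

We first show that $\Phi$ is injective. Fix $\mu>\lambda_0$ below the nonzero spectrum of $L^2$. If $u\in F(\lambda_0)$ has norm one and $\Phi u=0$, then
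\[
(1+\lambda_0)^{-1/2}\le\|R_{T_s}u\|\le\|R_LJ^*u\|+\|\Delta\|\le(1+\mu)^{-1/2}+Cs^{-1/2}.
\]
This is impossible for large $s$.

Next, given $\xi\in\ker L$, put $u=R_{T_s}\gamma J\xi$. Since $R_L\gamma\xi=\xi$, we have
\[
u=J\xi+\Delta\gamma J\xi,\qquad T_su=\gamma(J\xi-u)=-\gamma\Delta\gamma J\xi .
\]
By \eqref{eq:resolvent}, for large $s$ these sections $u$ form a space of dimension $\dim\ker L$ on which $\|T_su\|^2\le C_0s^{-1}\|u\|^2$. Once $C_0/s\le\lambda_0$, the min-max principle and the injectivity of $\Phi$ give
\[
\dim\ker L\le\dim F(C_0/s)\le\dim F(\lambda_0)\le\dim\ker L .
\]
So $F(C_0/s)=F(\lambda_0)$ and $\Phi$ is an isomorphism. Since $\Phi$ preserves the grading, its two components are the required isomorphisms. The last assertion holds because $C_0/s\le C_1s^{-1/2}\le\lambda_0$ for large $s$.
\end{proof}

\section{A Poincar\'e inequality in the normal directions}\label{sec:poincare}

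It remains to prove Proposition~\ref{prop:poincare}, and it suffices to consider smooth $u$. Since $A$ anticommutes with $c$, the operator $B=T_0A+AT_0$ is the bundle map $\sum_ic(e_i)\nabla_{e_i}A$, where $\{e_i\}$ is an orthonormal frame of $TX$. The Bochner formula gives
\begin{equation}\label{eq:bochner}
\|T_su\|^2=\int_X|\nabla u|^2+\langle V_su,u\rangle,\qquad V_s=s^2A^2+sB+\mathcal R .
\end{equation}

\subsection*{Reduction to a thin tube}
Put $\rho=s^{-2/5}$. Choose a cutoff $\psi$ with values in $[0,1]$ and $|d\psi|\le C/\rho$, equal to $1$ for $r\le\rho/2$ and supported in $r\le\rho$. The norms of $T_s(\psi u)$ and $T_s((1-\psi)u)$ are at most $\|T_su\|+Cs^{2/5}\|u\|$. So it is enough to prove \eqref{eq:poincare} for $\psi u$ and $(1-\psi)u$ separately.

Where $r\ge\rho/2$, inequality \eqref{eq:lower} gives $V_s\ge C^{-1}s^{6/5}-Cs\ge s$. By \eqref{eq:bochner}, this settles $(1-\psi)u$. We may thus assume that $u$ is supported in the tube $r\le\rho$ around a single $Z$.

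\subsection*{Comparison with the oscillator}
Define a symmetric endomorphism $W_s$ of $E_z$ by
\[
W_s=s^2r^2Q-sM\quad\text{on $S$},\qquad W_s=s\quad\text{on $S^\perp$}.
\]
We claim that
\begin{equation}\label{eq:potential}
V_s\ge W_s-Cs^{4/5}\qquad\text{for $r\le\rho$.}
\end{equation}
Since $s^2\rho^3=s^{4/5}$, Lemma~\ref{lem:lower} provides a constant $\kappa>0$ with
\[
s^2|Au|^2\ge s^2r^2\langle Qu',u'\rangle+2\kappa s^2|u''|^2-Cs^{4/5}|u|^2 .
\]
If $\xi$ is a section of $S$, then $(\nabla_{e_j}A)\xi=-\bar A\nabla_{e_j}\xi$ lies in $S^\perp$. So on $Z$ only the normal directions contribute to $\langle Bu',u'\rangle$, which therefore equals $-\langle Mu',u'\rangle$. Hence, for $r\le\rho$,
\[
s\langle Bu,u\rangle\ge-s\langle Mu',u'\rangle-Cs|u||u''|-Cs\rho|u|^2 .
\]
Now $Cs|u||u''|\le\kappa s^2|u''|^2+C'|u|^2$, while $\kappa s^2\ge s$ and $s\rho\le s^{4/5}$. Adding the two displayed inequalities proves \eqref{eq:potential}.

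On a normal fiber the coordinate fields $\partial_\alpha$ are orthonormal up to $O(r)$. Moreover $\nabla_{\partial_\alpha}=\partial_\alpha+O(r)$, because the trivialization is parallel along the rays. Discarding the derivatives in all other directions, we get
\[
\theta\,|\nabla u|^2\ge(1-C_2\rho)\sum_\alpha|\partial_\alpha u|^2-C|u|^2
\]
for some constant $C_2$. On the tube, $\theta-(1-C_2\rho)=O(\rho)$ and $\rho\,W_s=O(s^{4/5})$. Together with \eqref{eq:potential}, this yields
\begin{equation}\label{eq:compare}
\theta\big(|\nabla u|^2+\langle V_su,u\rangle\big)\ge(1-C_2\rho)\Big(\sum_\alpha|\partial_\alpha u|^2+\langle W_su,u\rangle\Big)-Cs^{4/5}|u|^2 .
\end{equation}

\subsection*{The gap on each fiber}
Consider $-\sum\partial_\alpha^2+W_s$ on $L^2(N_z;E_z)$. On functions with values in $S^\perp$ it is at least $s$. On functions with values in the subspace of $S_\ell$ where $M=(k-2q)\lambda_\ell$, it is a shifted oscillator with eigenvalues $2s\lambda_\ell(n+q)$, $n\ge0$. By Lemma~\ref{lem:algebra}(b), its kernel is thus $\bigoplus_\ell g_\ell\,(S_\ell^+)_z$, and on the orthogonal complement it is at least $s/C$, uniformly in $z$. Therefore
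\begin{equation}\label{eq:gap}
\int_{N_z}\Big(\sum_\alpha|\partial_\alpha u|^2+\langle W_su,u\rangle\Big)dv\ge\frac sC\int_{N_z}|u-u_0|^2\,dv,
\end{equation}
where $u_0=\sum_\ell g_\ell\xi_\ell$ and $\xi_\ell(z)=P_\ell\int_{N_z}g_\ell u\,dv$.

For large $s$ we have $u=\chi u$ and $C_2\rho\le\frac12$. The section $\chi u_0=J\big(\sum_\ell b_\ell^{1/2}\xi_\ell\big)$ lies in the range of $\Pi$. Using in turn \eqref{eq:gap}, \eqref{eq:compare} and \eqref{eq:bochner}, we conclude that
\begin{align*}
s\|(1-\Pi)u\|^2\le s\|\chi(u-u_0)\|^2&\le Cs\int_Z\int_{N_z}|u-u_0|^2\,dv\,dz\\
&\le C\big(\|T_su\|^2+s^{4/5}\|u\|^2\big).
\end{align*}
This proves Proposition~\ref{prop:poincare} and completes the proof of both theorems.\qed

\section{An example on the torus}\label{sec:example}

Let $X=(\R/2\pi\mathbb Z)^2$, with coordinates $(t,x)$, and let $E=\Lambda^*T^*X\otimes\R^2$, graded by parity of degree. Put $c(w)=w\wedge{}-\iota_w$ and $\hat c(w)=w\wedge{}+\iota_w$, and define
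\begin{gather*}
\Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\nabla=d+\tfrac12\Omega\,dt,\\
A=(\sin x)\,G,\qquad G=\hat c(dx)+(\sin x)\,\hat c(dt)\otimes\sigma .
\end{gather*}
The map $G$ anticommutes with $c$, and $G^2=1+\sin^2x$. Assumptions (1)--(4) hold, with $\mathcal L$ the line bundle spanned by $G|_{E^0}$. The singular set consists of the circles $x=0$ and $x=\pi$, on which $k=1$ and $Q=1$.

The bundle $S^+$ is spanned by $1,dt$ on the first circle and by $dx,\,dt\wedge dx$ on the second, with coefficients in $\R^2$. On both, $\cB=0$ and $A_{\partial_x\partial_x}=2\hat c(dt)\otimes\sigma$. If $C_{11}$ in \eqref{eq:B} is replaced by a number $\tau$, the two operators $D^Z_++\cB^Z_{0+}$ become, up to sign,
\[
\partial_t+\tfrac12(\Omega\pm\tau\sigma),\qquad\text{where}\quad(\Omega\pm\tau\sigma)^2=\tau^2-1 .
\]
For our value $\tau=1$ the matrices are nonzero and nilpotent, so each operator has a one-dimensional kernel. For the value $\tau=\sqrt\pi$ printed in \cite{M2} they have nonzero real eigenvalues, so there are no periodic solutions. That value would force the spectrum of $D_s^*D_s$ to stay away from zero.

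This can be ruled out directly. Let $h=(1,1)\in\R^2$, so that $\Omega h=-\sigma h$. The even section
\[
u=e^{s\cos x}\big(h+\tfrac12\sin x\;dt\wedge dx\otimes\sigma h\big)
\]
satisfies
\[
D_su=\tfrac12e^{s\cos x}\big[(\cos x-1)\,dt\otimes\sigma h+\sin x\,(s\sin^2x-\tfrac12)\,dx\otimes h\big].
\]
For $|x|\le\pi$ the bracket is $O(|x|+s|x|^3)$, and $1-\cos x$ lies between $2x^2/\pi^2$ and $x^2/2$. Hence $\|D_su\|^2\le Cs^{-1}\|u\|^2$, in agreement with $\tau=1$.

\end{document}
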